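\documentclass[journal,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Optimal Policies for Energy Harvesting Links with Decoding Costs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit offline throughput maximization for a link that is powered by harvested energy at both ends and has a convex increasing decoding cost. Arafa and Ulukus characterized the optimal policy by a greedy recursion, using three perturbation lemmas followed by separate arguments for necessity and sufficiency. We obtain both directions from a single induction on a tangent-line inequality, which compares the greedy policy directly with any feasible competitor. The greedy policy is optimal for every convex cost, and it is the only optimal policy when the cost is strictly convex. For any other cost, including a linear one, we give energy profiles on which the ``only if'' part of the original statement is false. The same inequality supplies the correct statement: the greedy policy is always the unique optimal policy of least transmit energy. The argument also gives the optimal policy of the two-hop network with a fixed relay decoding strategy.
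\end{abstract}

\section{Introduction}

A node that lives on harvested energy cannot spend that energy before it arrives. When only the transmitter is limited in this way, the best offline schedule follows the tightest string below the cumulative energy curve \cite{yang}. The same picture appears in inventory theory \cite{veinott} and in scheduling with deadlines \cite{zafer}; see \cite{akhil} for a survey of separable convex programs with linear cumulative constraints. Links on which the receiver also harvests energy are studied in \cite{tutuncuoglu} by generalized water-filling, and, for a model with channel state feedback, in \cite{gangula} by majorization.

If the receiver pays for decoding, a single sequence of rates drains two batteries through two different convex functions. Either battery may be the bottleneck, and the bottleneck may change many times before the deadline. Arafa and Ulukus \cite[Theorem~1]{arafa} solve this problem with a greedy recursion: use the largest rate that could be held until the deadline, keep it until a battery is empty, and repeat.

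The proof in \cite{arafa}, which adapts that of \cite{yang}, is the only one we know for this theorem. It perturbs an optimal policy in three lemmas, to show that the rates increase, that they change only at an empty battery, and that a battery is empty at the deadline. Necessity and sufficiency are then argued by contradiction, with two cases each.

In this paper, we compare the greedy policy with an arbitrary competitor instead. The three properties above can be read off the recursion for the greedy policy, and the competitor is not required to have any of them. What remains is one induction, which gives optimality and uniqueness together. It needs no perturbations, Lagrange multipliers, or prior existence of a maximizer. The tool is classical: tangent lines with monotone slopes give the standard summation-by-parts proof of the majorization inequalities of Karamata, Tomi\'c--Weyl and Fuchs \cite{marshall,niculescu}. In those results, inequalities between partial sums are the hypothesis. Our step is to carry the estimate for both cost functions at once, so that whichever battery is empty produces the partial-sum inequality needed to continue for both.

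We also correct the statement. The model of \cite{arafa} allows linear decoding costs, and for these an optimal policy need not be the greedy one. We prove the ``if'' part for all convex costs, and the ``only if'' part for exactly those costs for which it is true. For the others, it becomes true once ties in throughput are broken by transmit energy. This tie-breaking rule is used in \cite{rezaee1,rezaee2} for models without decoding costs.

Finally, we apply the same induction to the two-hop network of \cite{arafa}. This recovers its relay policy and its separability result, which has earlier versions without decoding costs in \cite{gunduz,huang}.

\section{Single-User Channel}\label{sec_su}

We use the model of \cite{arafa}. There are $N$ slots of unit length. In slot $j$, the transmitter harvests $E_j$ and the receiver harvests $\bar E_j$. Sending at rate $x\geq0$ for one slot costs the transmitter $f(x)=2^{2x}-1$ and the receiver $\phi(x)$. The function $\phi:[0,\infty)\to[0,\infty)$ is convex and strictly increasing. It need not be differentiable, and $\phi(0)$ may be positive. We write $g=f^{-1}$ and $\psi=\phi^{-1}$. The problem is
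\begin{align}\label{eq_problem}
\max_{\mathbf{s}\geq\mathbf{0}}\quad&\sum_{j=1}^N s_j\nonumber\\
\mbox{s.t.}\quad&\sum_{j=1}^k f(s_j)\leq\sum_{j=1}^k E_j,\quad 1\leq k\leq N\nonumber\\
&\sum_{j=1}^k \phi(s_j)\leq\sum_{j=1}^k \bar E_j,\quad 1\leq k\leq N.
\end{align}
We assume that it is feasible or, equivalently, that the zero policy is feasible.

The \emph{greedy policy} $\mathbf{r}$ is built in blocks of slots. Put $i_0=0$. At step $n$, with $r_1,\dots,r_{i_{n-1}}$ already chosen, let
\begin{align}\label{eq_greedy}
\rho_n=\min_{i_{n-1}<i\leq N}\min\Bigg\{&g\Bigg(\frac{\sum_{j=1}^{i}E_j-\sum_{j=1}^{i_{n-1}}f(r_j)}{i-i_{n-1}}\Bigg),\nonumber\\
&\psi\Bigg(\frac{\sum_{j=1}^{i}\bar E_j-\sum_{j=1}^{i_{n-1}}\phi(r_j)}{i-i_{n-1}}\Bigg)\Bigg\}.
\end{align}
Let $i_n$ be any minimizing $i$, and set $r_j=\rho_n$ for $i_{n-1}<j\leq i_n$. Stop at the step $m$ with $i_m=N$. This is the recursion of \cite[Theorem~1]{arafa}, written with separate symbols for the rate of a block and the rate of a slot.

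By a \emph{cost} we mean any convex, strictly increasing function $h$ on $[0,\infty)$. A cost is continuous and unbounded, so its inverse is defined on $[h(0),\infty)$. Its right derivative $h'$ is finite and nondecreasing, is positive on $(0,\infty)$, and satisfies
\begin{align}\label{eq_tangent}
h(y)-h(x)\geq h'(x)(y-x),\quad x,y\geq0,
\end{align}
with strict inequality if $h$ is strictly convex and $y\neq x$. We use nothing beyond these elementary facts. The first lemma below unpacks (\ref{eq_greedy}), and the second is the induction.

\begin{lemma}\label{lem_greedy}
The greedy policy is well defined and feasible, $0\leq\rho_1\leq\dots\leq\rho_m$, and at each $k=i_n$ one of the two constraints in (\ref{eq_problem}) holds with equality.
\end{lemma}

\begin{Proof}
Call $x\geq0$ \emph{sustainable} at step $n$ if $(r_1,\dots,r_{i_{n-1}},x,\dots,x)$ is feasible. Each term in (\ref{eq_greedy}) is the value of $x$ at which one constraint with $k=i$ becomes an equality. So, if some rate is sustainable, then all terms are defined, $\rho_n$ is the largest sustainable rate, and it makes a constraint at $i_n$ tight. Zero is sustainable at step $1$, and $\rho_n$ is still sustainable at step $n+1$. The claims follow.
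\end{Proof}

Given another policy $\mathbf{s}\geq\mathbf{0}$, we denote its excess data and its excess cost after $n$ blocks by
\begin{align*}
D_n=\sum_{j=1}^{i_n}(s_j-r_j),\quad
\Delta_n(h)=\sum_{j=1}^{i_n}\big(h(s_j)-h(r_j)\big).
\end{align*}

\begin{lemma}\label{lem_compare}
Let $\mathbf{r}$ be any policy with nondecreasing block rates $\rho_n\geq0$ and block ends $i_n$. Suppose that for each $n$ there is a cost $h_n$ with $\Delta_n(h_n)\leq0$. Then, for every $n$ and every cost $h$,
\begin{align}\label{eq_invariant}
\Delta_n(h)\geq h'(\rho_n)D_n\quad\mbox{and}\quad D_n\leq0.
\end{align}
The first inequality is strict if $h$ is strictly convex and $s_j\neq r_j$ for some $j\leq i_n$.
\end{lemma}

\begin{Proof}
With $\rho_0=0$, the case $n=0$ is trivial. Assume the claim for $n-1$. Then
\begin{align*}
\Delta_n(h)&\geq\Delta_{n-1}(h)+h'(\rho_n)(D_n-D_{n-1})\\
&\geq h'(\rho_{n-1})D_{n-1}+h'(\rho_n)(D_n-D_{n-1})\\
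&\geq h'(\rho_n)D_n.
\end{align*}
The first line is (\ref{eq_tangent}) summed over block $n$, the second is the induction hypothesis, and the third uses $h'(\rho_{n-1})\leq h'(\rho_n)$ and $D_{n-1}\leq0$. For strictly convex $h$, a difference between $\mathbf{s}$ and $\mathbf{r}$ in block $n$ makes the first line strict, and an earlier difference makes the second line strict.

Taking $h=h_n$ gives $h_n'(\rho_n)D_n\leq0$, so $D_n\leq0$ if $\rho_n>0$. If $\rho_n=0$, then $\mathbf{r}$ is zero up to slot $i_n$, and $\Delta_n(h_n)\leq0$ forces $\mathbf{s}$ to be zero there too; thus $D_n=0$.
\end{Proof}

\begin{theorem}\label{thm_main}
The greedy policy $\mathbf{r}$ is optimal for (\ref{eq_problem}), and every other optimal policy uses strictly more transmit energy. If $\phi$ is strictly convex, or if $\mathbf{r}$ uses all of the transmitter's energy, then a policy is optimal if and only if it equals $\mathbf{r}$.
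\end{theorem}

\begin{Proof}
Let $\mathbf{s}$ be feasible, and let $h_n\in\{f,\phi\}$ be the cost of a constraint that $\mathbf{r}$ makes tight at $i_n$ (Lemma~\ref{lem_greedy}). Since $\mathbf{s}$ obeys that constraint, $\Delta_n(h_n)\leq0$. Lemma~\ref{lem_compare} gives $D_m\leq0$, so $\mathbf{r}$ is optimal.

If $\mathbf{s}\neq\mathbf{r}$ is also optimal, then $D_m=0$, and Lemma~\ref{lem_compare} gives $\Delta_m(h)>0$ for every strictly convex cost $h$. The choice $h=f$ is the claim on transmit energy. Under either of the additional hypotheses, $h_m$ can be taken strictly convex, which contradicts $\Delta_m(h_m)\leq0$.
\end{Proof}

In words, a competitor that is $d$ bits behind has saved at most $h'(\rho_n)d$ in either battery, and catching up later costs at least that much. It therefore cannot be ahead when the greedy policy has just emptied a battery. The theorem also shows that $\mathbf{r}$ does not depend on how ties in (\ref{eq_greedy}) are broken, since it is the unique optimal policy of least transmit energy.

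The statement in \cite{arafa} asserts ``if and only if'' for all convex $\phi$. However, this holds for all energy profiles only when $\phi$ is strictly convex. Indeed, any other $\phi$ is affine on some interval $[\alpha,\beta]$ with $0\leq\alpha<\beta$. Take $N=2$ and
\begin{align}\label{eq_counter}
\mathbf{E}=\big(f(\alpha)+f(\beta),\,0\big),\quad
\bar{\mathbf{E}}=\big(\phi(\alpha)+\phi(\beta),\,0\big).
\end{align}
Then (\ref{eq_greedy}) returns the rate $(\alpha+\beta)/2$ in both slots, while $(\alpha,\beta)$ and $(\beta,\alpha)$ are feasible and have the same throughput. Equalizing their rates saves energy at the transmitter only, and the receiver cannot decode any more data.

For $\phi(x)=ax+b$, Theorem~\ref{thm_main} nevertheless identifies all optimal policies. If $\mathbf{r}$ exhausts the transmitter's energy, it is the only one. Otherwise it exhausts the receiver's energy. Since decoding energy is then an increasing affine function of throughput, the optimal policies are exactly the feasible policies that do the same.

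\section{Two-Hop Network}\label{sec_2h}

We next insert a full-duplex relay that has a data buffer and harvests $\tilde E_j$ in slot $j$. In the inner problem of \cite[Section~III]{arafa}, the relay sets aside fixed amounts $\delta_j$ for decoding. The source rates $\mathbf{s}$ obey the constraints of (\ref{eq_problem}) with energies $(E_j,\delta_j)$, and the relay rates $\tilde{\mathbf{s}}$ obey them with energies $(\tilde E_j-\delta_j,\bar E_j)$. The two are coupled by data causality,
\begin{align}\label{eq_data}
\sum_{j=1}^k\tilde s_j\leq\sum_{j=1}^k s_j,\quad 1\leq k\leq N.
\end{align}
The objective is $\sum_j\tilde s_j$, and we again assume feasibility.

Let $\mathbf{r}$ be the greedy policy of the source. Let $\tilde{\mathbf{r}}$ be the greedy policy of the relay, with the third term
\begin{align}\label{eq_third}
\frac{\sum_{j=1}^{i}r_j-\sum_{j=1}^{i_{n-1}}\tilde r_j}{i-i_{n-1}}
\end{align}
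included in the minimum in (\ref{eq_greedy}). This term represents (\ref{eq_data}), whose cost is $h(x)=x$. The proof of Lemma~\ref{lem_greedy} applies unchanged to these three constraints. The following theorem gives the optimal pair of \cite[Lemma~5 and Theorem~2]{arafa}. (The arXiv version of that formula has source rates in the second sum of (\ref{eq_third}), where relay rates are needed.)

\begin{theorem}\label{thm_2h}
The pair $(\mathbf{r},\tilde{\mathbf{r}})$ is optimal for the inner problem.
\end{theorem}

\begin{Proof}
Let $(\mathbf{s},\tilde{\mathbf{s}})$ be feasible, and merge adjacent blocks of $\tilde{\mathbf{r}}$ that have equal rates. It suffices to check the hypothesis of Lemma~\ref{lem_compare} for $\tilde{\mathbf{r}}$ and $\tilde{\mathbf{s}}$ at each block end $k$. If an energy constraint is tight at $k$, we use its cost, as before. Otherwise (\ref{eq_data}) is tight at $k$. Then either $k=N$, or (\ref{eq_data}) at $k-1$ and $k+1$ gives $r_k\leq\tilde r_k<\tilde r_{k+1}\leq r_{k+1}$. In both cases $k$ also ends a block of $\mathbf{r}$, so Lemma~\ref{lem_compare}, applied to the source, gives
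\begin{align*}
\sum_{j=1}^k\tilde s_j\leq\sum_{j=1}^k s_j\leq\sum_{j=1}^k r_j=\sum_{j=1}^k\tilde r_j.
\end{align*}
This is the hypothesis with the cost $h(x)=x$.
\end{Proof}

\section{Numerical Results}

We give two small examples with $\phi(x)=x$. For $\mathbf{E}=(36,0,0,0)$ and $\bar{\mathbf{E}}=(2,0,6,0)$, the greedy policy is $(1,1,2,2)$. The receiver's battery is empty after slot $2$, and the transmitter's after slot $4$. By Theorem~\ref{thm_main}, this policy is the only optimal one, although $\phi$ is linear. The feasible policy $(2,0,2,1)$ is ahead of it after slot $1$, which shows why (\ref{eq_invariant}) is stated only at block ends.

For $\mathbf{E}=(15,0)$ and $\bar{\mathbf{E}}=(2,0)$, an instance of (\ref{eq_counter}), the policies $(1,1)$, $(0,2)$ and $(2,0)$ all attain the maximum throughput of $2$. The first is the greedy policy and uses $6$ units of transmit energy. The other two use $15$.

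\section{Conclusions and Future Directions}

We derived the single-user theorem of \cite{arafa} from the invariant (\ref{eq_invariant}), and determined the decoding costs for which its ``only if'' part is valid. The argument does not depend on the number of cumulative constraints, and so it also covers the two-hop inner problem. It does require each cost function to be the same in every slot, and the batteries to be unlimited. Finding a comparable invariant for fading channels or finite batteries is a natural next step.

\end{document}
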